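\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G_n}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cS}{\mathcal S}

\title{Re-enrollment in Master Protocol Trials under Permuted Blocks, Minimization, and Every Root-$n$ Balanced Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some master protocol trials allow participants to re-enroll. Wan et al.\ (2026) proved that five estimators of the per-episode added effect are asymptotically normal when participants are randomized independently of one another. Most trials use permuted blocks or minimization instead. With re-enrollment, the order and strata of arrivals then depend on earlier assignments, and the existing theory for these designs does not apply. We replace independence by a root-$n$ balance condition, which is necessary and sufficient for episode-specific inverse probability weighting to be root-$n$ consistent for all square-integrable outcomes. Under this condition, a calibrated version of each estimator has a normal limit that does not depend on the design, together with a consistent variance estimator. Calibration on the full history attains the semiparametric efficiency bound without smoothness assumptions. For episodes of positive minimum duration, we verify the condition for stratified permuted blocks, and for Pocock--Simon minimization when no covariate profile disappears over time. Time trends and outcome-dependent re-enrollment are allowed. Without calibration, the original conclusions can fail. Blocks of size $m$ can produce non-normal limits and can raise the variance above its cluster-robust estimate by the sharp factor $m/(m-1)$. When $m$ is a prime power, every limit is a normal scale mixture, so inflating the variance by this factor restores coverage.
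\end{abstract}

\textbf{Keywords:} Covariate-adaptive randomization; Minimization; Permuted blocks; Platform trials; Semiparametric efficiency.

\section{Introduction}

Randomized trials seldom assign each participant by an independent coin toss. To keep the arms comparable over time and across prognostic groups, most use stratified permuted blocks (Zelen, 1974) or minimization (Pocock and Simon, 1975). Master protocol trials use these procedures too. Some also let a participant who has completed one treatment episode be randomized again.

Two features appear when restricted randomization meets re-enrollment. The first is \emph{feedback}: an assignment can affect whether, when, and in which stratum a participant returns, and hence the positions of other participants on the randomization list. The second is \emph{repeated contact}: participants who shared one block may later share another. Participants are then no longer independent clusters. The SIMPLIFY trial in cystic fibrosis, for example, combined permuted blocks with re-enrollment (Mayer-Hamblett et al., 2023).

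For a single episode, inference under covariate-adaptive randomization is well developed. Ignoring stratified blocks is typically conservative (Bugni et al., 2018), and suitably adjusted estimators have the same limit under all common designs, including minimization (Ye et al., 2023; Bannick et al., 2023). These results take the arrivals to be independent and identically distributed (i.i.d.) and condition on the whole sequence of strata. The theory of minimization on which they draw also assumes i.i.d.\ arrivals (Hu and Zhang, 2020). Feedback invalidates both steps. For several episodes, the re-randomization design of Kahan et al.\ (2015) requires a patient's randomizations to be independent. Zhang and van der Laan (2026) treat longitudinal experiments in which the randomization rules of each participant or cohort are fixed at entry. A recent preprint (arXiv:2612.16068) treats complete randomization within cells, carried out one stage at a time. Neither setting has episodes that interleave on shared lists.

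Closest to this paper, Qian et al.\ (2025) introduced the entire concurrently eligible (ECE) population, and Wan et al.\ (2026) extended it to re-enrollment. Theorem 1 of Wan et al.\ gives normal limits for five weighting and post-stratification estimators. It assumes that the data of different individuals, assignments included, are independent, which excludes blocks and minimization.

We improve that theorem in three ways. First, we extend its linear expansions to every design that is balanced at the root-$n$ scale, show that this condition is necessary, and construct calibrated estimators that are asymptotically normal and efficient under all such designs. Second, we prove that permuted blocks and minimization remain balanced under feedback. Third, we determine how far the uncalibrated analysis can fail under permuted blocks, and give a condition under which it is conservative.

Section 2 describes the designs and the estimand. Section 3 presents the estimators and the three theorems. Section 4 gives examples that establish sharpness, and Section 5 discusses the results and their limits. The proofs are in the Web Appendices.

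\section{Motivating Trial, Setup, and Estimand}

\subsection{The SIMPLIFY trial}

SIMPLIFY had two substudies, each comparing discontinuation of one inhaled therapy with its continuation for six weeks. Participants who used both therapies could enter the second substudy after finishing the first. Within a substudy, treatment was assigned by permuted blocks of varying size, with previous participation among the stratification factors. A returning participant's position on the list thus depended on who else had returned, which could in turn depend on their first assignments.

\subsection{Setup}

There are $n$ individuals, and individual $i$ attends $T_i\le T$ episodes, where $T$ is fixed. The \emph{allocation} $B_{i,t}=(S_{i,t},A_{i,t})$ at episode $t$ consists of a substudy and an arm, and takes finitely many values. A substudy randomization performed on an earlier day can be counted as an episode without an outcome. The data of individual $i$ are
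\[
R_i=(L_{i,1},B_{i,1},\dots,L_{i,T},B_{i,T},L_{i,T+1}).
\]
The vector $L_{i,t}$ contains the previous outcome $Y_{i,t-1}$, the indicator $I(T_i\ge t)$, the calendar time $\tau_{i,t}$ of randomization, and the covariates for episode $t$. An unattended episode receives a dummy allocation and yields no further data. We often drop $i$, and write $H_t=(L_1,B_1,\dots,L_t)$ for the history.

Let $\omega_i$ collect the potential values of all the $L_{i,t}$ under all allocation sequences. Attendance, timing, covariates, and outcomes may depend on earlier allocations and on unmeasured factors in any way.

The protocol gives allocation $b$ a \emph{target probability} $p_b^t$. This is a known function of $H_t$ that is either zero or at least a constant $p_{\min}>0$. Summing over substudies gives the target $\pi_j^t$ for arm $j$. For $t\le T+1$, let $V_t$ be a vector-valued function of $H_t$ that contains everything the randomization procedure may use, including attendance and the targets. Call $U_t=(V_1,B_1,\dots,V_t)$ the \emph{design history}.

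\begin{assumption}[Non-anticipating Randomization]
The $\omega_i$ are i.i.d. The design first sees all the $V_{i,1}$. At each of $nT$ steps it selects an individual $i$, gives that individual's next episode $t$ an allocation with positive target, and then sees $V_{i,t+1}$. Its choices depend only on what it has seen and on random numbers independent of the $\omega_i$.
\end{assumption}

Randomizing episodes in calendar order is a special case. The assumption remains true when $V_t$ is enlarged, so $V_t=L_t$ is always allowed.

Let $P$ be the law of one individual under \emph{simple randomization}, in which each allocation is drawn afresh from its targets. The symbols $Pf$, $P(f\mid\cdot)$, $\Var(f)$, and $\|f\|=(Pf^2)^{1/2}$ refer to this law, whereas $\PP$ and $\E$ refer to the actual trial. Put
\[
P_nf=n^{-1}\sum_if(R_i),\qquad \G f=\sqrt n(P_nf-Pf),\qquad \xi_{t,b}=I(B_t=b)-p_b^t .
\]

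\begin{definition}[Balanced Design]
A design is balanced if $\G\{\xi_{t,b}h(U_t)\}=O_p(1)$ for every $t$, $b$, and fixed $h$ with $Ph^2<\infty$.
\end{definition}

The definition requires neither a limiting distribution nor any uniformity in $h$.

In practice, each episode is routed by its history to one of finitely many \emph{lists}, each with fixed targets. A list might correspond to a substudy, an enrollment window, and a stratum. First and later episodes may share a list. Episodes are randomized in calendar order, with ties broken by $i$. Besides simple randomization, we consider two procedures for a list.

\emph{Permuted blocks.} The list is cut into blocks of bounded size, with sizes fixed or drawn independently of everything else. Each block contains the allocations in their target proportions, in an independent, uniformly random order.

\emph{Minimization.} The list has $r\ge2$ slots, of which a fraction $p_b$ carry allocation $b$ (Kuznetsova and Tymofyeyev, 2012). Under equal allocation, the slots are the arms. Each episode has a profile $z$ of factor levels in a finite set $\mathcal Z$. Let $v_z$ be its vector of level indicators, with each coordinate multiplied by a fixed positive weight. The imbalance of slot $a$ is
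\[
D_a=\sum_{\text{earlier episodes }e}\{I(e\text{ received slot }a)-1/r\}v_{z_e}.
\]
For a new episode, the slots are ranked in increasing order of $\langle D_a,v_z\rangle$, with ties broken at random. This is the same as ranking by the resulting total squared imbalance. Rank $l$ is chosen with probability $\rho_l$, where $\rho_1\ge\dots\ge\rho_r>0$ and $\rho_1>\rho_r$. Efron's (1971) biased coin is the case of two slots and one profile.

\subsection{Estimand}

Fix arms $j$ and $k$. Let $I_t=I(\pi_j^t>0,\pi_k^t>0,T_i\ge t)$ indicate the episode-$t$ ECE population, let $N=\sum_tI_t$, and assume $PN>0$. With $w_t=I(A_t=j)/\pi_j^t$ and $0/0=0$, the per-episode added-effect estimand of Wan et al.\ (2026), in its identified form, is
\[
\bm\vartheta_{jk}=(\theta_{jk},\theta_{kj})^\top,\qquad
\theta_{jk}=P\Big(\sum_tI_tw_tY_t\Big)\Big/PN .
\]
Thus $\theta_{jk}$ is the mean outcome under arm $j$ over eligible person-episodes, when earlier allocations follow their targets. It does not depend on the procedure used to implement the targets.

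\section{Estimation and Inference}

\subsection{Estimation}

\subsubsection{Weighting and stratification}

The five estimators of Wan et al.\ and their influence functions can all be written as
\begin{equation}\label{eq:five}
\hat\theta_{jk}^\star=\frac{P_n\sum_tI_t\{w_t(Y_t-\hat\eta_t)+\hat\eta_t\}}{P_nN},\qquad
\phi_{jk}^\star=\frac{\sum_tI_t\{w_t(Y_t-\eta_t)+\eta_t-\theta_{jk}\}}{PN}.
\end{equation}
Let $\mu_t$ be the limit of a working outcome model $\hat\mu_t$, and let $G_t$ index strata on which $\pi_j^t$ and $\pi_k^t$ are constant. The five choices of $\eta_t$ are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Estimator & $\star$ & $\eta_t$\\ \hline
Inverse probability weighting (IPW) & ipw & $0$\\
Stabilized IPW & sipw & $\theta_{jk}$\\
Augmented IPW & aipw & $\mu_t$\\
Post-stratification & ps & $P(Y_t\mid A_t=j,G_t)$\\
Adjusted post-stratification & aps & $\mu_t+P(Y_t-\mu_t\mid A_t=j,G_t)$\\ \hline
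\end{tabular}
\end{center}
The estimate $\hat\eta_t$ uses $\hat\mu_t$ and sample means. For sipw it is $P_n(\sum_sI_sw_sY_s)/P_n(\sum_sI_sw_s)$. Write $\bm\phi^\star=(\phi_{jk}^\star,\phi_{kj}^\star)^\top$, and let $\hat{\bm\phi}^\star$ be its plug-in estimate.

\subsubsection{Calibration}

The part of a function $f$ that the design can influence at first order is
\begin{equation}\label{eq:Pi}
\Pi f=\sum_{t=1}^T\{P(f\mid U_t,B_t)-P(f\mid U_t)\}
=\sum_{t,b}\xi_{t,b}\,P\{fI(B_t=b)/p_b^t\mid U_t\}.
\end{equation}
This is the orthogonal projection of $f$ on the span of the functions $\xi_{t,b}h(U_t)$. We estimate it and subtract it. Projection on treatment scores is a standard route to efficiency with independent individuals (van der Laan and Robins, 2003; Cheng et al., 2023). Calibrating on strata to remove dependence on the design is the idea of Ye et al.\ (2023) and Bannick et al.\ (2023). Here we calibrate on the whole design history, including arrival times.

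For each $t$, take deterministic partitions of the range of $U_t$ that are nested in $n$, generate the Borel sets, and have at most $K_n=o(\sqrt n)$ cells. For example, cross the discrete variables with a slowly refining grid for the continuous ones. If cell $C$ of the episode-$t$ partition contains $N_C$ individuals, set
\[
\hat{\bm h}_{t,C,b}=\frac{1}{\max(N_C,\sqrt n)}\sum_{i:\,U_{i,t}\in C}\frac{I(B_{i,t}=b)}{p_b^t(U_{i,t})}\,\hat{\bm\phi}^\star(R_i).
\]
The \emph{calibrated estimator} is
\[
\tilde{\bm\vartheta}_{jk}^\star=\hat{\bm\vartheta}_{jk}^\star-P_n\hat{\bm g},\qquad
\hat{\bm g}=\sum_{t,C,b}I(U_t\in C)\,\xi_{t,b}\,\hat{\bm h}_{t,C,b}.
\]
It needs no sample splitting and no knowledge of block sizes or coin probabilities.

\subsection{Asymptotic Theory}

\begin{assumption}[Moments and Working Models]
$P(I_tY_t^2)<\infty$ for all $t$. For ps and aps, the number of strata is finite. For aipw and aps, $\hat\mu_t=\mu_t(H_t;\hat\beta)$ with a finite-dimensional $\hat\beta=\beta+O_p(n^{-1/2})$. The model is continuously differentiable near $\beta$, where it and its gradient are bounded by a square-integrable function. It may be misspecified.
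\end{assumption}

\begin{theorem}
Let Assumption 1 hold. In a)--c), suppose also that Assumption 2 holds and that the design is balanced, and let $\star\in\{\mathrm{ipw,sipw,aipw,ps,aps}\}$.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item $\sqrt n(\hat{\bm\vartheta}_{jk}^\star-\bm\vartheta_{jk})=\G\bm\phi^\star+o_p(1)=O_p(1)$. The sample covariance of the $\hat{\bm\phi}^\star(R_i)$ converges in probability to $\Var(\bm\phi^\star)$.
\item The calibrated estimator satisfies
\[
\sqrt n(\tilde{\bm\vartheta}_{jk}^\star-\bm\vartheta_{jk})\overset{d}{\to}
\mathcal N\big(0,\ \Var(\bm\phi^\star)-\Var(\Pi\bm\phi^\star)\big).
\]
The sample covariance of the $(\hat{\bm\phi}^\star-\hat{\bm g})(R_i)$ is consistent for this matrix.
\item If $V_t=L_t$ for all $t$, the limit in b) is the same for all five choices of $\star$, and the estimator is efficient in the model that leaves the law of $\omega_i$ unrestricted. That is, it is regular, and the limit of any regular estimator under the same design is this normal law convolved with another law.
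\item Conversely, suppose that the episode-specific IPW estimators $P_n(I_tw_tY_t)/P_nI_t$ are $\sqrt n$-consistent for every square-integrable outcome variable and all $t,j,k$ with $PI_t>0$, including $k=j$. Then the design is balanced.
\end{enumerate}
\end{theorem}

Under simple randomization, part a) gives the limits of Wan et al. Part b) gives a covariance that is no larger, under every balanced design. With $\star=\mathrm{ipw}$, part c) requires no working model and no stability, smoothness, or Donsker condition. The next theorem shows that the procedures of Section 2.2 are covered.

\begin{assumption}[Follow-up]
All potential randomization times lie in a fixed bounded interval. Successive episodes of an individual are at least $\delta$ apart, for some constant $\delta>0$.
\end{assumption}

For a given list, let $\nu_z(\cdot)=\sum_tP(\tau_t\in\cdot\,,\text{ episode $t$ joins the list with profile }z)$ and $\nu=\sum_z\nu_z$. We call the list \emph{mixed} if $\nu$ has no atoms and $\nu_z\ge\epsilon_0\nu$ for some $\epsilon_0>0$ and all $z\in\mathcal Z$. Subject to this bound, the case mix may change arbitrarily over time.

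\begin{theorem}
Under Assumptions 1 and 3, the design is balanced in each of the following cases.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item Every list uses permuted blocks or simple randomization.
\item Every list uses minimization or simple randomization, and the minimization lists are mixed.
\end{enumerate}
\end{theorem}

Examples 3 and 4 show that neither the separation of episodes nor the mixing condition can simply be omitted.

\subsection{Cluster-robust variance estimation}

Theorem 1 b) justifies Wald intervals for the calibrated estimator. We now examine the uncalibrated analysis under permuted blocks. Fix a linear contrast $\Delta$ of $\bm\vartheta_{jk}$ and one of its five estimators $\hat\Delta$, with influence function $\phi$. Let $V_t$ consist of the time and list of episode $t$, and be constant if there is no such episode. Put
\[
\sigma^2=\Var(\phi),\qquad \zeta^2=\Var(\Pi\phi)\le\sigma^2 .
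\]
By Theorem 1 a), the cluster-robust estimator of Wan et al., multiplied by $n$, converges to $\sigma^2$. Let $\Pi_0$ be the projection on the functions $\sum_th(V_t,B_t)$ in the range of $\Pi$, where $h$ is common to all episodes and has mean zero under the targets.

\begin{theorem}
Let Assumptions 1--3 hold, and let every list use permuted blocks of sizes at least $m\ge2$.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item Every subsequential limit of $\sqrt n(\hat\Delta-\Delta)$ has mean zero and variance in
\begin{equation}\label{eq:range}
\Big[\sigma^2-\zeta^2,\ \sigma^2+\frac{\zeta^2}{m-1}\Big]\subset\Big[0,\ \frac{m}{m-1}\sigma^2\Big].
\end{equation}
The value $m\sigma^2/(m-1)$ can be attained, and the limit need not be normal.
\item If all blocks have size $m$ and $m$ is a prime power, every subsequential limit is a mixture of centered normal laws with variances in the first interval of \eqref{eq:range}.
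\item Suppose that, for each $t$, the law of $U_t$ on $\{T_i\ge t\}$ has an almost everywhere continuous density with respect to Lebesgue measure for the times and counting measure for the other coordinates. Then
$\sqrt n(\hat\Delta-\Delta)\overset{d}{\to}\mathcal N\big(0,\sigma^2-\Var(\Pi_0\phi)\big)$.
\end{enumerate}
\end{theorem}

The lower end of \eqref{eq:range} is the variance of the calibrated estimator, so calibration never loses asymptotic precision under blocks. In case b) with $\sigma>0$, multiplying the cluster-robust variance by $m/(m-1)$ gives at least nominal asymptotic coverage, and no smaller factor always does so. In case c), return times are dispersed, and the original intervals are valid but possibly conservative.

The number $m/(m-1)$ is the largest eigenvalue of the assignment correlation matrix of a block (Efron, 1971). It is also known that negative intrablock correlation makes an unblocked analysis anti-conservative (Matts and Lachin, 1988). Theorem 3 shows that re-enrollment lets the design itself create the worst such correlation among i.i.d.\ individuals, and that the loss does not compound over episodes.

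\section{Examples}

In each example, everyone attends two episodes. There are two arms, coded $\pm1$, with targets $1/2$, and the working models are zero. The outcomes are $Y_1=0$ and $Y_2=XA_1$, where $X\in\{0,1\}$ is a baseline type. There is carryover but no added effect, so $\Delta=\theta_{jk}-\theta_{kj}=0$. All five estimators have $\phi=XA_1A_2$.

\paragraph{Example 1: the factor is attained.} Let $X=1$, $\tau_1\sim\mathrm{Unif}(0,1)$, and $\tau_2=\tau_1+1$. Each episode has one list with blocks of even size $m$. The blocks have the same members at both episodes. The block sums of $A_1A_2$ are therefore i.i.d., with mean zero and variance
\[
m+\frac{m(m-1)}{(m-1)^2}=\frac{m^2}{m-1}.
\]
Hence $\sqrt n\hat\Delta\overset{d}{\to}\mathcal N\{0,m/(m-1)\}$, while $\sigma^2=1$. A nominal 95\% interval has limiting coverage 83.4\%, 91.0\%, and 92.6\% for $m=2,4,6$. For odd $m$, the same calculation applies with targets $1/m$ and $1-1/m$ and with $Y_2=A_1-PA_1$.

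\paragraph{Example 2: the limit is not normal.} Let $m=2$, let $X\sim\mathrm{Bernoulli}(1/2)$ be independent of $\tau_1\sim\mathrm{Unif}(0,1)$, and let $\tau_2=\tau_1+1+X$. Episode 1 is stratified by $X$, and episode 2 has a single list. All type-0 individuals return first. If their number is even, the type-1 pairs coincide at the two episodes. If it is odd, the pairs are staggered, and the products $A_1A_2$ are independent signs. The limit is $\frac12\mathcal N(0,1)+\frac12\mathcal N(0,\frac12)$, while $\sigma^2=\frac12$.

\paragraph{Example 3: some separation is needed.} Let $X=1$ and $\tau_2=\tau_1$, with one common list and $m=2$. Then $A_2=-A_1$, and all five estimators converge to $-1$.

\paragraph{Example 4: minimization can cause inconsistency.} Let $X\sim\mathrm{Bernoulli}(1/2)$, $\tau_1\sim\mathrm{Unif}(X,X+1)$, and $\tau_2=\tau_1+2$. Each episode has a minimization list with $\rho_1=\rho\in(1/2,1)$ and two equally weighted factors. One factor is $X$, and everyone has the same level of the other. These lists are not mixed.

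Let $d_x$ be the difference in arm sizes among type $x$. A type-1 arrival receives arm $-\operatorname{sign}(s)$ with probability $\rho$, where $s=d_0+2d_1$ and $d_0=O_p(1)$ no longer changes. With probability $1/2$ the number of type-0 individuals is odd, and then $s$ is odd on both lists. It is a birth--death chain whose stationary weights at $\pm(2l+1)$ are proportional to $\{(1-\rho)/\rho\}^l$. It alternates between the residues 1 and 3 modulo 4, on which the stationary mean assignments are $-(2\rho-1)^2$ and $(2\rho-1)^2$. Given the arrivals, the two chains are independent and alternate in step. By the ergodic theorem, $|\hat\Delta|=(2\rho-1)^4/2+o_p(1)$ on this event, for all five estimators.

\section{Discussion}

Independence between participants is not needed for inference on the per-episode added effect. Root-$n$ balance is enough, provided that the estimator is calibrated on the design history. Permuted blocks and minimization retain this balance when treatment affects who returns and when.

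Three limitations remain. First, we assume that positive targets are bounded away from zero, and we treat only parametric working models. Wan et al.\ allow Donsker classes under independence, although Theorem 1 c) reaches the efficiency bound without any working model. Second, Theorem 3 b) is proved only for a fixed prime-power block size. For $m=6$, say, we obtain the sharp variance bound but not the mixture representation. Third, all results are asymptotic at a fixed distribution. We have not studied finite-sample performance or the choice of partition.

The results suggest recording the time of every randomization and using it, together with past allocations, in the analysis. The concern is greatest when participants return after a fixed delay and so keep their order. The examples are deliberately extreme and do not show that the conclusions of SIMPLIFY are affected.

\section*{References}
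{\small
\begin{itemize}[label={},leftmargin=1.5em,itemindent=-1.5em,itemsep=0pt]
\item Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.
\item Bannick, M. S., Shao, J., Liu, J., Du, Y., Yi, Y., and Ye, T. (2023). A general form of covariate adjustment in randomized clinical trials. arXiv:2306.10213.
\item Block, H. D. and Levin, S. A. (1970). On the boundedness of an iterative procedure for solving a system of linear inequalities. \emph{Proc. Amer. Math. Soc.} 26, 229--235.
\item Bugni, F. A., Canay, I. A., and Shaikh, A. M. (2018). Inference under covariate-adaptive randomization. \emph{J. Amer. Statist. Assoc.} 113, 1784--1796.
\item Cheng, Z., Bell, L., and Qian, T. (2023). Efficient and globally robust causal excursion effect estimation. arXiv:2311.16529.
\item Efron, B. (1971). Forcing a sequential experiment to be balanced. \emph{Biometrika} 58, 403--417.
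\item Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.
\item Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.
\item Kahan, B. C., Forbes, A. B., Dor\'e, C. J., and Morris, T. P. (2015). A re-randomisation design for clinical trials. \emph{BMC Med. Res. Methodol.} 15, 96.
\item Kuznetsova, O. M. and Tymofyeyev, Y. (2012). Preserving the allocation ratio at every allocation with biased coin randomization and minimization in studies with unequal allocation. \emph{Stat. Med.} 31, 701--723.
\item \emph{Matching-based evaluation for dynamic treatment regimes} (2026). arXiv:2612.16068.
\item Matts, J. P. and Lachin, J. M. (1988). Properties of permuted-block randomization in clinical trials. \emph{Control. Clin. Trials} 9, 327--344.
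\item Mayer-Hamblett, N., Ratjen, F., Russell, R., et al.\ (2023). Discontinuation versus continuation of hypertonic saline or dornase alfa in modulator treated people with cystic fibrosis (SIMPLIFY). \emph{Lancet Respir. Med.} 11, 329--340.
\item Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics} 31, 103--115.
\item Qian, Y., Yi, Y., Shao, J., et al.\ (2025). From estimands to robust inference of treatment effects in master protocol trials. arXiv:2411.12944.
\item Razborov, A. A. (1987). Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes} 41, 333--338.
\item Shaltiel, R. and Viola, E. (2010). Hardness amplification proofs require majority. \emph{SIAM J. Comput.} 39, 3122--3154.
\item Smolensky, R. (1987). Algebraic methods in the theory of lower bounds for Boolean circuit complexity. \emph{Proc. 19th STOC}, 77--82.
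\item van der Laan, M. J. and Robins, J. M. (2003). \emph{Unified Methods for Censored Longitudinal Data and Causality}. Springer.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Wan, S., Qian, Y., Yi, Y., Mayer-Hamblett, N., Heagerty, P. J., and Ye, T. (2026). Evolving longitudinal patient histories and re-enrollment in master protocol trials. arXiv:2604.25064.
\item Ye, T., Shao, J., Yi, Y., and Zhao, Q. (2023). Toward better practice of covariate adjustment in analyzing randomized clinical trials. \emph{J. Amer. Statist. Assoc.} 118, 2370--2382.
\item Zelen, M. (1974). The randomization and stratification of patients to clinical trials. \emph{J. Chronic Dis.} 27, 365--375.
\item Zhang, W. and van der Laan, M. (2026). Longitudinal adaptive experimental design for learning multiple target estimands with semiparametric efficient inference. arXiv:2607.29421.
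\end{itemize}}

\newpage
\begin{center}{\Large\bfseries Supplementary Materials}\end{center}

\section*{Web Appendix A.}

\subsection*{Preliminary results}

\emph{Factorization.} Suppose that functions of single $\omega_i$'s are revealed one at a time, each chosen on the basis of earlier values and independent random numbers. At every stage, the $\omega_i$ are conditionally independent, and each has its original law conditioned on its own revealed values. This follows by induction: the next choice is determined by the past, and the revealed value updates only one factor of a product measure.

Simple randomization of one individual is such a scheme, so these conditional laws can be computed under $P$. Under Assumption 1, therefore, a newly seen $V_{i,t+1}$ has conditional law $P(\cdot\mid U_t,B_t)$. After the last step, the $R_i$ are conditionally independent with laws $P(\cdot\mid U_{T+1})$.

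\emph{Domination.} Call an allocation sequence feasible for $\omega_i$ if all its targets are positive. Simple randomization selects each feasible sequence with probability at least $1/\kappa$, where $\kappa=p_{\min}^{-T}$. For $f\ge0$, let $f^*(\omega_i)$ be the sum of $f$ over the feasible sequences. Then
\begin{equation}\label{eq:dom}
\E f(R_i)\le\E f^*(\omega_i)\le\kappa Pf .
\end{equation}

\begin{lemma}
Under Assumption 1, $\E\{\G(f-\Pi f)\}^2\le\kappa\|f\|^2$ for all $f\in L^2(P)$. If the design is balanced, the following also hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\G f=O_p(1)$ for $f\in L^2(P)$, and $P_nf\to Pf$ in probability for $f\in L^1(P)$.
\item $\G(f-\Pi f)\overset{d}{\to}\mathcal N\{0,\Var(f)-\Var(\Pi f)\}$, jointly for finitely many $f\in L^2(P)$.
\item For any deterministic finite families $(f_{n,l})_l$ in $L^2(P)$,
\[
\sum_l(\G f_{n,l})^2=O_p\Big(\sum_l\|f_{n,l}\|^2\Big).
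\]
\end{enumerate}
\end{lemma}

By (i), balance does not depend on which valid choice of $V_t$ is used.

\begin{proof}
Write $f-Pf-\Pi f=\sum_{t=1}^{T+2}f_t$, where $f_1=P(f\mid U_1)-Pf$, $f_{T+2}=f-P(f\mid U_{T+1})$, and otherwise $f_t=P(f\mid U_t)-P(f\mid U_{t-1},B_{t-1})$. These terms are orthogonal under $P$. List the variables $f_t(R_i)/\sqrt n$ in the order in which they are revealed, with those for $t=T+2$ last. By factorization they are martingale differences, and \eqref{eq:dom} gives the first claim.

(i) Balance gives $\G\Pi f=O_p(1)$, and hence $\G f=O_p(1)$. The law of large numbers follows by truncation and \eqref{eq:dom}.

(ii) By (i), the sum of the squared differences tends to $\sum_tPf_t^2$. For any $\epsilon>0$, the expected largest square is at most $\epsilon+\kappa\sum_tP\{f_t^2I(f_t^2>n\epsilon)\}$, so it tends to zero. These two properties imply the martingale central limit theorem (Hall and Heyde, 1980, Theorem 3.2). Linear combinations give joint convergence.

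(iii) We use the uniform boundedness argument. Fix $\epsilon>0$. The sets
\[
\{f:\ \sup_n\E\min(1,|\G f|/M)\le\epsilon/2\},\qquad M=1,2,\dots,
\]
are closed by \eqref{eq:dom} and cover $L^2(P)$ by (i). By Baire's theorem, one of them contains a ball. Taking differences and rescaling gives an $M'$ such that
\[
\PP(|\G f|>M'\|f\|)\le\epsilon\quad\text{for all $n$ and $f$.}
\]
Apply this conditionally to $f=\sum_l\gamma_lf_{n,l}$, where the $\gamma_l$ are independent standard normal variables, independent of the trial. With $a^2=\sum_l\|f_{n,l}\|^2$, Markov's inequality gives $\PP(|\G f|>M'a/\sqrt\epsilon)\le2\epsilon$. Given the data, $\G f$ is centered normal with variance $s^2=\sum_l(\G f_{n,l})^2$, so $|\G f|\ge s/2$ with conditional probability at least $1/2$. Hence $\PP(s>2M'a/\sqrt\epsilon)\le4\epsilon$.
\end{proof}

\subsection*{Proof of Theorem 1 a)}

By Assumption 2 and Lemma 1(i), $\hat\eta_t=\eta_t(H_t;\hat\alpha)$ for a finite-dimensional $\hat\alpha=\alpha+O_p(n^{-1/2})$. Here $\eta_t$ is continuously differentiable near $\alpha$, with a square-integrable bound on its gradient. From \eqref{eq:five},
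\[
(P_nN)(\hat\theta_{jk}^\star-\theta_{jk})=(PN)P_n\phi_{jk}^\star+P_n\sum_tI_t(1-w_t)(\hat\eta_t-\eta_t).
\]
We have $P\{I_t(1-w_t)\nabla\eta_t(\alpha)\}=0$. Also, $P\sup_{|\alpha'-\alpha|\le\epsilon}|\nabla\eta_t(\alpha')-\nabla\eta_t(\alpha)|\to0$ as $\epsilon\to0$. By the mean value theorem and Lemma 1(i), the last term of the display is $o_p(n^{-1/2})$, which proves the expansion. The gradient bound also gives
\begin{equation}\label{eq:plug}
P_n|\hat{\bm\phi}^\star-\bm\phi^\star|^2=O_p(n^{-1}).
\end{equation}
Convergence of the sample covariance follows from Lemma 1(i). \qed

\subsection*{Proof of Theorem 1 b)}

Fix $t$, $b$, and one component $\phi$ of $\bm\phi^\star$. Put $\xi=\xi_{t,b}$, $\psi=\phi I(B_t=b)/p_b^t$, and $h=P(\psi\mid U_t)$, and define $\hat\psi$ from $\hat\phi$. Write $1_C=I(U_t\in C)$. Cells with $P(C)=0$ are almost surely empty and can be ignored. Let
\[
\hat M_C=\max(N_C,\sqrt n),\qquad M_C=\max\{nP(C),\sqrt n\},\qquad h_C=nP(1_C\psi)/M_C .
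\]

\emph{Estimation error.} By Lemma 1(iii),
\begin{equation}\label{eq:cells}
\sum_C\frac{(\G1_C)^2+\{\G(1_C\xi)\}^2}{P(C)}=O_p(K_n).
\end{equation}
Since $|\hat M_C-M_C|\le\sqrt n|\G1_C|$ and $M_C^2\ge n^{3/2}P(C)$, we get $\max_C|\hat M_C/M_C-1|^2=O_p(K_n/\sqrt n)=o_p(1)$. Thus, with probability tending to one, $\hat M_C\ge nP(C)/2$ for every $C$. Next,
\[
\hat M_C(\hat h_C-h_C)=nP_n\{1_C(\hat\psi-\psi)\}+\sqrt n\,\G(1_C\psi)+(M_C-\hat M_C)h_C .
\]
Square this identity, divide by $\hat M_C$, and sum. Using \eqref{eq:plug}, Lemma 1(iii), and $\sum_Ch_C^2P(C)\le\|\psi\|^2$, we obtain
\begin{equation}\label{eq:coef}
\sum_C\hat M_C(\hat h_C-h_C)^2\le3nP_n(\hat\psi-\psi)^2+3\sqrt n\sum_C\big[\{\G(1_C\psi)\}^2+h_C^2(\G1_C)^2\big]=O_p(\sqrt n).
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:cells}, and \eqref{eq:coef},
\[
\Big\{\sum_C(\hat h_C-h_C)\G(1_C\xi)\Big\}^2=O_p(\sqrt n)\,O_p(K_n/n)=o_p(1).
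\]

\emph{Approximation error.} Let $h_n=\sum_Ch_C1_C$. It equals the cell average of $h$ on cells with $P(C)\ge n^{-1/2}$. On the other cells, whose total probability is at most $K_n/\sqrt n$, it is no larger in absolute value than that average. The cell averages converge to $h$ in $L^2(P)$ by martingale convergence, so $\|h_n-h\|\to0$. Lemma 1(iii) gives $\G\{\xi(h_n-h)\}=o_p(1)$.

\emph{Conclusion.} Since $P(1_C\xi)=0$, summing over $t$ and $b$ and using \eqref{eq:Pi} gives $\sqrt nP_n\hat{\bm g}=\G\Pi\bm\phi^\star+o_p(1)$. Therefore
\begin{equation}\label{eq:lin}
\sqrt n(\tilde{\bm\vartheta}_{jk}^\star-\bm\vartheta_{jk})=\G(\bm\phi^\star-\Pi\bm\phi^\star)+o_p(1),
\end{equation}
and Lemma 1(ii) gives the limit. Finally, \eqref{eq:coef}, $\|h_n-h\|\to0$, and \eqref{eq:dom} give $P_n|\hat{\bm g}-\Pi\bm\phi^\star|^2=o_p(1)$. Together with \eqref{eq:plug}, this proves consistency of the covariance estimator. \qed

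\subsection*{Proof of Theorem 1 c)}

Now $U_t=H_t$. The difference $\phi_{jk}^\star-\phi_{jk}^{\rm ipw}=\sum_tI_t(1-w_t)\eta_t/PN$ lies in the range of $\Pi$. Hence $\bm\phi^{\rm eff}=\bm\phi^\star-\Pi\bm\phi^\star$ does not depend on $\star$.

Consider scores $s=\sum_{t\le T+1}s_t(H_t)$, where each $s_t$ is bounded and has mean zero given $(H_{t-1},B_{t-1})$. They form a linear space whose closure is $\{f:Pf=0,\ \Pi f=0\}$, which contains the components of $\bm\phi^{\rm eff}$. Multiply the conditional law of each $L_t$ by $1+s_t/\sqrt n$. Regularity refers to these local alternatives.

As in Armstrong (2022), the design cancels from the likelihood ratio. By factorization, that ratio is $\prod_{i,t}\{1+s_t(H_{i,t})/\sqrt n\}$. By Lemma 1, its logarithm is $\G s-\|s\|^2/2+o_p(1)$, with $\G s\overset{d}{\to}\mathcal N(0,\|s\|^2)$. The experiment is thus locally asymptotically normal. Differentiating the ratio that defines $\bm\vartheta_{jk}$ gives the derivative $P(\bm\phi^{\rm ipw}s)=P(\bm\phi^{\rm eff}s)$.

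For such an experiment and derivative, the convolution theorem states that the limit of any regular estimator is $\mathcal N\{0,\Var(\bm\phi^{\rm eff})\}$ convolved with some law (van der Vaart and Wellner, 1996, Theorem 3.11.2). Our estimator is regular by \eqref{eq:lin}, the joint convergence in Lemma 1(ii), and Le Cam's third lemma. \qed

\subsection*{Proof of Theorem 1 d)}

We use induction on $t$. Suppose that the condition of Definition 1 holds at all episodes before $t$. If $f\in L^2(P)$ is a function of $U_t$, then $\Pi f$ involves only those episodes, so the first claim of Lemma 1 gives $\G f=O_p(1)$.

Fix $h$ and an allocation $b$ with arm $j$, such that $\xi_{t,b}$ is not almost surely zero. Take $k=j$ and the outcome $Y_t=\pi_j^tI(B_t=b)h(U_t)$. The IPW estimator is then $P_n\{I(B_t=b)h\}/P_nI_t$. It is $\sqrt n$-consistent, and $\G I_t=O_p(1)$, so $\G\{I(B_t=b)h\}=O_p(1)$. Subtracting $\G(p_b^th)=O_p(1)$ completes the induction. \qed

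\section*{Web Appendix B.}

From here on, $c$ and $C$ denote positive constants that do not depend on $n$ and may change between appearances.

\subsection*{Proof of Theorem 2 a)}

Divide time into finitely many half-open \emph{periods} of length $\delta$. An individual is randomized at most once in a period. Fix a period and a list. Let $\mathcal W$ be generated by all the $\omega_i$, the block sizes, and all allocations and slots assigned before the period. The episodes $e$ that join the list during the period are $\mathcal W$-measurable, as are their order and their histories.

Fix $g=\xi_{t,b}h(U_t)$, and let $g_e$ be the contribution of episode $e$ to $\sum_ig(R_i)$. A \emph{renewal} is the completion of a block, a visit of $D=(D_1,\dots,D_r)$ to zero under minimization, or any step under simple randomization. The renewals cut the episodes of the period into segments.

The sum of $g_e$ over a segment that starts at a renewal has mean zero, given $\mathcal W$ and the preceding segments. For blocks, this holds because each position has the target distribution. For minimization, it holds because permuting the slots preserves the law of the segment and does not change its length. Only the first segment can fail to start at a renewal, so the segment sums are orthogonal. Let $\Lambda_e$ be the length of the segment containing $e$. The Cauchy--Schwarz inequality gives
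\begin{equation}\label{eq:seg}
\E\Big(\sum_eg_e\Big)^2\le\E\sum_e\Lambda_eg_e^2 .
\end{equation}
For blocks and simple randomization, $\Lambda_e$ is bounded, so the right side is at most $Cn\|h\|^2$ by \eqref{eq:dom}. Summing over periods and lists proves a). With Lemma 1 and \eqref{eq:Pi}, it also gives
\begin{equation}\label{eq:L2}
\E(\G f)^2\le C\|f\|^2\qquad\text{for all }f\in L^2(P).
\end{equation}
\qed

\subsection*{Two lemmas on minimization}

A \emph{word} is a finite deterministic sequence of profiles, and its \emph{alphabet} is the set of profiles that occur in it. States $D$ satisfy $\sum_aD_a=0$ and have norm $|D|^2=\sum_a|D_a|^2$. For $\cS\subset\mathcal Z$, let $D^{\cS}$ be obtained by projecting each $D_a$ on the span of $\{v_z:z\in\cS\}$. For $\lambda>0$, put
\[
y(D)=(4/\lambda^2+|D|^2)^{1/2},\qquad\Phi(D)=e^{\lambda y(D)}.
\]
The following technical lemma uses an induction over subspaces, an idea taken from the perceptron cycling theorem of Block and Levin (1970).

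\begin{lemma}
There are $\lambda,c,C>0$ and $\gamma<1$ with the following property. Run minimization from $D$ on any word with alphabet $\cS$, and let $D'$ be the final state. Then
\begin{align}
\E\Phi(D')&\le\gamma\Phi(D)+C&&\text{if }D=D^{\cS},\label{eq:d1}\\
\E\Phi(D')&\le\Phi(D)\{1+(C-c|D^{\cS}|)/y(D)\}&&\text{for all }D.\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
\emph{One step.} For a single profile $z$, let $x_a=\langle D_a,v_z\rangle$ and $x=\max_a|x_a|$. The $x_a$ sum to zero, so their ordered values satisfy
\[
\sum_l\rho_lx_{(l)}=r^{-1}\sum_{l<l'}(\rho_l-\rho_{l'})(x_{(l)}-x_{(l')})\le-(\rho_1-\rho_r)x/r .
\]
Choosing slot $a$ changes $|D|^2$ by $\chi=2x_a+(1-1/r)|v_z|^2$. Write $y=y(D)$. With constants independent of $\lambda\le1$, we have $\E\chi\le C-cx$, $|\chi|\le Cy$, and $\chi^2\le Cy(1+x)$. Moreover, $y(D')-y\le\chi/(2y)$. Use $e^u\le1+u+u^2$ for $|u|\le1$, and fix $\lambda$ small. Since $x\ge c|D^{\{z\}}|$, this proves \eqref{eq:d2} for words of length one.

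\emph{For a given alphabet, \eqref{eq:d1} implies \eqref{eq:d2}.} Along the word, $D-D^{\cS}$ is constant, and $D^{\cS}$ evolves by the minimization rule. Put $h=|D-D^{\cS}|$, $u=y(D^{\cS})$, and $y=(h^2+u^2)^{1/2}=y(D)$. For this $h$, define $\Gamma$ by $\Gamma(e^{\lambda u})=e^{\lambda y}$. Then
\[
\Gamma'(e^{\lambda u})=\frac uy\,e^{\lambda(y-u)},\qquad
\frac{d}{du}\log\Gamma'(e^{\lambda u})=\Big(1-\frac uy\Big)\Big(\frac1u+\frac1y-\lambda\Big)\le0,
\]
because $y\ge u\ge2/\lambda$. So $\Gamma$ is increasing and concave. Bounding it by its tangent and applying \eqref{eq:d1} to $D^{\cS}$ gives
\[
\E\Phi(D')\le\Phi(D)\big[1+\{Cue^{-\lambda u}-(1-\gamma)u\}/y\big],
\]
which implies \eqref{eq:d2}. In turn, \eqref{eq:d2} implies that, for every $\epsilon>0$,
\begin{equation}\label{eq:d3}
\E\Phi(D')\le(1+\epsilon)\Phi(D)+C_\epsilon .
\end{equation}

\emph{Induction on $|\cS|$.} The empty alphabet is trivial. Suppose that the lemma holds for all proper subsets of $\cS$, and let $D=D^{\cS}$. A \emph{round} is a word $\mathsf u$ with alphabet $\cS'=\cS\setminus\{z\}$, followed by the profile $z\in\cS$. Every word with alphabet $\cS$ consists of one or more rounds and then a word with a smaller alphabet. By iteration and \eqref{eq:d3}, it suffices to prove \eqref{eq:d1} for one round.

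Choose $c_1>0$ such that $|D^{\{z\}}|+|D^{\cS'}|\ge2c_1|D|$ for all states with $D=D^{\cS}$. Put $c_2=(1+c_1^2)^{1/2}-c_1<1$ and $c_3=(1-c_2)/2$. Let $\tilde D$ be the state after $\mathsf u$.

If $|D^{\cS'}|\ge c_3|D|$, then \eqref{eq:d2} for $\mathsf u$ gives $\E\Phi(\tilde D)\le\gamma_1\Phi(D)+C$ for some $\gamma_1<1$. Applying \eqref{eq:d3} to the last step proves the claim.

Suppose instead that $|D^{\cS'}|<c_3|D|$, and put $h=|D-D^{\cS'}|$. On the event $|\tilde D^{\cS'}|<c_1h$, we have $|\tilde D^{\{z\}}|\ge c_1|\tilde D|$, because $h\le|\tilde D|$. The one-step bound then gives $\E\{\Phi(D')\mid\tilde D\}\le\gamma_2\Phi(\tilde D)+C$ for some $\gamma_2<1$. On the complementary event, $y(\tilde D)\le y(\tilde D^{\cS'})+c_2h$, so $\Phi(D')\le Ce^{\lambda c_2h}\Phi(\tilde D^{\cS'})$. Using \eqref{eq:d3} and \eqref{eq:d1} for $\mathsf u$, we obtain
\[
\E\Phi(D')\le\gamma_2(1+\epsilon)\Phi(D)+C_\epsilon+Ce^{\lambda(c_2+c_3)|D|}.
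\]
The last term is $o\{\Phi(D)\}$ as $|D|\to\infty$, since $c_2+c_3<1$. Taking $\epsilon$ small proves the claim. There are finitely many alphabets, so common constants can be chosen.
\end{proof}

\begin{lemma}
There is a word $\mathsf w$ with the following property. If a word contains $q$ disjoint contiguous copies of $\mathsf w$, then minimization on it, started from any state $D$ reachable from zero, has no renewal with probability at most $Ce^{-cq}\Phi(D)$.
\end{lemma}

\begin{proof}
Take $\gamma$ and $C$ from \eqref{eq:d1}, and choose a ball outside which $C\le(1-\gamma)\Phi/2$. Reachable states lie in a lattice, so the ball contains finitely many of them. From any reachable state, some word and choice of slots lead to zero: add episodes until each profile has equal counts in all slots.

Let $\mathsf w$ begin with every profile once, and consider the reachable states in the ball in turn. For each, find the state that results when the part of $\mathsf w$ built so far is assigned entirely to slot 1, and append a word that can return that state to zero. From every reachable state in the ball, a renewal then occurs during $\mathsf w$ with probability at least $\alpha=\rho_r^{|\mathsf w|}$.

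Cut the given word at the start of each of the $q$ copies. Each piece that begins with $\mathsf w$ has alphabet $\mathcal Z$. Put $C_1=2C/\alpha$. Over such a piece,
\[
\E[\{\Phi(D')+C_1\}I(\text{no renewal})]\le
\begin{cases}
\gamma\Phi(D)+(1-\alpha/2)C_1&\text{inside the ball},\\
(1+\gamma)\Phi(D)/2+C_1&\text{outside the ball}.
\end{cases}
\]
Since $\Phi\ge1$, both bounds are at most $\gamma'\{\Phi(D)+C_1\}$ for some $\gamma'<1$. Iterate over the $q$ pieces, and apply \eqref{eq:d2} to the part before the first copy.
\end{proof}

\subsection*{Proof of Theorem 2 b)}

Fix a period, a minimization list, and an individual $i$. Let $\Lambda(s)$ be the length of the segment containing an episode at time $s$, or zero if there is no such episode. We show that
\begin{equation}\label{eq:length}
\E\{\Lambda(s)\mid\omega_i\}\le C\quad\text{for every time $s$ determined by }\omega_i .
\end{equation}
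This suffices. Bound the sum on the right of \eqref{eq:seg} by a sum over all feasible potential episodes, with $h^2$ in place of $g_e^2$. By \eqref{eq:length} and \eqref{eq:dom}, its expectation is at most $Cn\|h\|^2$.

\emph{Step 1: some individuals are unaffected by the others.} Every slot always has probability at least $\rho_r$. For some $\alpha_0\in(0,1)$, the design can therefore be implemented as follows. Each episode has a private coin with heads probability $\alpha_0$. On heads, a private random number chooses a uniform slot, or a draw from the targets on a simple list. On tails, the choice follows the residual distribution. Call an individual \emph{free} if all $T$ of its coins are heads. The trajectory of a free individual depends only on its own $\omega$ and private random numbers, and has law $P$.

\emph{Step 2: the word $\mathsf w$ occurs often.} Cut the period into intervals of $\nu$-mass $1/n$, the last possibly smaller. An individual \emph{touches} an interval if some feasible sequence brings it to the list during that interval. By \eqref{eq:dom}, this has probability at most $\kappa/n$. No individual touches more than a fixed number $N_0$ of intervals.

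Let $\ell=|\mathsf w|$, and split each full interval into $\ell$ parts of equal mass. Call the interval \emph{good} if exactly $\ell$ individuals other than $i$ touch it, all are free, and they arrive one in each part with profiles spelling $\mathsf w$. Since the list is mixed, for large $n$ this has probability at least
\[
(n-1)\cdots(n-\ell)\Big(\frac{\alpha_0^T\epsilon_0}{n\ell}\Big)^{\ell}\Big(1-\frac\kappa n\Big)^n\ge c .
\]
In a good interval that $i$ does not touch, the actual arrivals spell $\mathsf w$.

Let $F$ be the number of good intervals among $q$ consecutive full ones. It is a function of the independent private data of the individuals other than $i$. Deleting one of them changes $F$ by at most $N_0$, and changes nothing unless that individual touches these intervals. The Doob martingale of $F$ therefore has increments at most $a=2N_0$ in absolute value, and total conditional variance at most $v=N_0^2\kappa q$. Freedman's (1975) inequality states that
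\[
\PP(F\le\E F-x)\le\exp\{-x^2/(2v+2ax)\}.
\]
Hence, given $\omega_i$, these intervals contain at least $cq$ disjoint copies of $\mathsf w$, except with probability $Ce^{-cq}$. Small $n$ and $q$ are absorbed in $C$.

\emph{Step 3: renewals occur often.} The actual word of the period is $\mathcal W$-measurable. Lemmas 2 and 3 thus apply conditionally on $\mathcal W$, with no conditioning on the private coins. Applying \eqref{eq:d2} over the finitely many periods shows that $\E\{\Phi(D)\mid\omega_i\}\le C$ at the start of any interval. By Step 2 and Lemma 3, the conditional probability of no renewal in $q$ consecutive full intervals is at most $Ce^{-cq}$.

Let $q^*$ be the least $q\ge1$ such that, on each side of the interval containing $s$, the next $q$ intervals contain a renewal or reach the boundary of the period. Then $\PP(q^*\ge q\mid\omega_i)\le Ce^{-cq}$. On $\{q^*=q\}$, $\Lambda(s)$ is at most the number of individuals touching these $2q+1$ intervals, a count whose conditional second moment is at most $Cq^2$. By the Cauchy--Schwarz inequality,
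\[
\E\{\Lambda(s)\mid\omega_i\}\le C\sum_{q\ge1}qe^{-cq/2}<\infty .
\]
This proves \eqref{eq:length}. \qed

\section*{Web Appendix C.}

\subsection*{Proof of Theorem 3 a)}

By Theorem 1 a), it suffices to study $\G\phi$. By \eqref{eq:L2}, we may replace $\phi$ in a) and b) by a bounded centered function $f$ and then let $f\to\phi$ in $L^2(P)$. Indeed, the endpoints in \eqref{eq:range} are continuous in $f$, and the normal scale mixtures with variances in a compact interval form a weakly compact set.

Put $g=\Pi f$. For an episode $e$, let $g_e(b)$ be its term in the first sum of \eqref{eq:Pi} when its allocation is $b$. It has mean zero under the targets. For two episodes on one list, write $\langle g_e,g_{e'}\rangle=\sum_bp_bg_e(b)g_{e'}(b)$.

Condition on the block sizes, and generate the trial in a bounded number of \emph{layers}. First draw all the $V_{i,1}$. For each period, draw its allocations block by block, and then draw the next $V$ of each individual just randomized. Finally, draw the rest of each $R_i$. By factorization, the draws in a layer are independent given the earlier layers.

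To an individual's draw, attach the increment $f_t(R_i)/\sqrt n$ from Lemma 1. To a complete block lying within one period, attach $\sum_eg_e(B_e)/\sqrt n$. To the boundedly many other block fragments, attach zero. These $O(n)$ increments $d$ are martingale differences with $|d|\le C_0/\sqrt n$ for a constant $C_0$. Their sum $M_n$ equals $\G f+O(n^{-1/2})$.

In a block of size $m'$, distinct episodes have covariance $-\langle g_e,g_{e'}\rangle/(m'-1)$. By Lemma 1(i), the total conditional variance of $M_n$ is therefore
\begin{equation}\label{eq:qv}
\sigma_n^2=\Var(f)-\Xi_n+o_p(1),\qquad
\Xi_n=\frac1n\sum_{\text{blocks}}\frac1{m'-1}\sum_{e\ne e'}\langle g_e,g_{e'}\rangle ,
\end{equation}
where the outer sum is over complete blocks within a period. In each block,
\[
-\sum_e\langle g_e,g_e\rangle\le\sum_{e\ne e'}\langle g_e,g_{e'}\rangle\le(m'-1)\sum_e\langle g_e,g_e\rangle .
\]
Also, $n^{-1}\sum_e\langle g_e,g_e\rangle\to\Var(g)$ in probability. Up to $o_p(1)$, it follows that $\sigma_n^2$ lies between $\Var(f)-\Var(g)$ and $\Var(f)+\Var(g)/(m-1)$. Finally, $\sigma_n^2$ is bounded, $\E M_n^2=\E\sigma_n^2$, and $M_n^2$ is uniformly integrable by Azuma's inequality. This proves \eqref{eq:range}. Examples 1 and 2 prove the remaining assertions. \qed

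\subsection*{Proof of Theorem 3 b)}

The variance $\sigma_n^2$ can remain random, as in Example 2. We must show that it does not respond to root-$n$ fluctuations in the data. The reason is that a block design counts only modulo $m$.

We use the following known result. It follows from the lower bound for computing majority of Razborov (1987) and Smolensky (1987), together with the reduction of Shaltiel and Viola (2010).

\begin{quote}
\emph{Fix a prime power $m$ and a constant $C$. Consider Boolean circuits with at most $Cn$ inputs, depth at most $C$, and size at most $n^C$. They may use NOT gates, and AND, OR, and MOD$_m$ gates with any number of inputs, where MOD$_m$ tests whether a sum is divisible by $m$. Let the inputs be i.i.d.\ coins. If the probability of heads moves from $1/2$ by at most $C/\sqrt n$, the probability of output 1 changes by $o(1)$, uniformly over these circuits.}
\end{quote}

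\emph{Step 1: generating the trial from coins.} Consider a draw with conditional law $Q$ and increment $d$. Toss a coin with values $\pm1$, and use an auxiliary uniform variable to sample from $(1\pm\sqrt n\,d/C_0)Q$. Index the coins and uniform variables by layer and individual. A block uses those of its first member in the period.

Fair coins reproduce the trial. For fixed real $u$, coins with mean $uC_0/\sqrt n$ give each draw the law $(1+ud)Q$. The likelihood ratio of the trial is then
\begin{equation}\label{eq:tilt}
\prod(1+ud)=\exp\{uM_n-u^2\sigma_n^2/2+o_p(1)\},
\end{equation}
because $\E(\sum d^2-\sigma_n^2)^2=O(1/n)$. Its second moment is at most $(1+u^2C_0^2/n)^{O(n)}$, so it is uniformly integrable.

\emph{Step 2: the design is a shallow circuit.} Fix the uniform variables. An individual's design history is determined by boundedly many bits, namely its own coins and past allocations. Any condition on the design histories of boundedly many specified individuals is thus a function of boundedly many bits.

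The position of an episode on its list, modulo $m$, is a sum modulo $m$ of at most $nT$ such conditions. That two episodes are adjacent on a list, or that an episode is the last of its period, is a conjunction of $O(n)$ such conditions. A circuit of bounded depth therefore decides whether a specified tuple of episodes is the membership of a block at the end of a period. Given that membership, the new allocations are functions of the members' bits and one coin. A disjunction over the $O(n^m)$ tuples computes them. There are boundedly many layers, so all allocations and block memberships are computed from the coins by circuits of bounded depth and polynomial size.

\emph{Step 3: the limit is a mixture.} Write $\sigma_n^2=n^{-1}\sum_is_i$, where $s_i/n$ is the total conditional variance of the draws indexed by $i$. Each $s_i$ is bounded, and is determined by the identities and bits of $i$ and its block-mates. For fixed $l$, every event $\{s_{i_1}\cdots s_{i_l}>x\}$ is therefore also computed by such a circuit, with bounds that do not depend on the uniform variables, $x$, or the indices.

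Apply the quoted result, integrate over $x$ and the uniform variables, and average over $i_1,\dots,i_l$. Biasing the coins changes $\E\sigma_n^{2l}$ by $o(1)$. Along any subsequence on which $(M_n,\sigma_n^2)\overset{d}{\to}(M,\sigma_\infty^2)$, \eqref{eq:tilt} now gives
\[
\E\big(\sigma_\infty^{2l}e^{uM-u^2\sigma_\infty^2/2}\big)=\E\sigma_\infty^{2l},\qquad l=0,1,2,\dots .
\]
Since $\sigma_\infty^2$ is bounded, $\E(e^{uM}\mid\sigma_\infty^2)=e^{u^2\sigma_\infty^2/2}$ for every $u$. Hence $M$ is conditionally $\mathcal N(0,\sigma_\infty^2)$. The range of $\sigma_\infty^2$ was found in a). \qed

\subsection*{Proof of Theorem 3 c)}

Consider a function $\sum_th(V_t,B_t)$ in the range of $\Pi_0$ for which $h$ is a step function of time. Every complete block within one step contributes zero, so $\G$ of this function is $O(n^{-1/2})$. Such functions are dense in the range of $\Pi_0$, and \eqref{eq:L2} gives $\G\Pi_0\phi=o_p(1)$. We may therefore assume that $\Pi_0\phi=0$.

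Fix $\epsilon>0$. Choose a bounded centered $f$ with $\|f-\phi\|\le\epsilon$ such that $g=\Pi f$ is a step function of the times. This can be done by approximating $\phi-\Pi\phi$ and $\Pi\phi$ separately. We claim that $|\Xi_n|\le\epsilon^2+o_p(1)$.

On each list, split each period into small bins on which $g$ is constant in the current time. Independently flag each episode with probability equal to the essential infimum of the density of $U_t$ over its bin, holding the other coordinates fixed, divided by the density at its actual value. By almost everywhere continuity and \eqref{eq:dom}, the expected number of unflagged episodes is at most $\epsilon'n$, where $\epsilon'\to0$ as the bins shrink.

Allocations before a period do not use the exact arrival times within it. Condition on the design histories before the period and on which individuals arrive in which bins, with their flags. By factorization, the flagged times are independent and uniform on their bins. Condition further on the unflagged times and on the unordered sets of flagged times. The flagged episodes of each bin are then uniformly permuted over fixed positions on the list.

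Terms of $\Xi_n$ that involve an unflagged episode or two different bins have total expected absolute value $O(\epsilon')+o(1)$. A transposition changes the remaining terms of a period by $O(1/n)$, so their sum has conditional variance $O(1/n)$. Suppose that a bin has $N'$ flagged episodes, and let $\bar g$ be the average of their $g_e$. Each ordered pair has conditional mean $\langle\bar g,\bar g\rangle+O(1/N')$, and the weights $1/(m'-1)$ of these pairs sum to at most $N'$. Up to $o(1)$, the sum of the conditional means therefore lies between zero and
\[
\sum_{\text{bins}}(N'/n)\langle\bar g,\bar g\rangle .
\]
Including the unflagged episodes in these counts and averages changes the expression by $O(\epsilon')$ in mean. By Lemma 1(i), the resulting expression converges to the squared norm of the projection of $f$ on the binwise constant functions in the range of $\Pi_0$. This is at most $\|\Pi_0f\|^2\le\epsilon^2$. Letting $\epsilon'\to0$ proves the claim.

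The product of the ratios $e^{\mathrm iud}/\E(e^{\mathrm iud}\mid\text{past})$ has mean one. Expanding the denominators gives $\E\exp(\mathrm iuM_n+u^2\sigma_n^2/2)\to1$. By \eqref{eq:qv} and the claim, $|\sigma_n^2-\Var(f)|\le\epsilon^2+o_p(1)$. Hence
\[
\limsup_n\big|\E e^{\mathrm iu\G f}-e^{-u^2\Var(f)/2}\big|\le e^{u^2\epsilon^2/2}-1 .
\]
Letting $\epsilon\to0$ and using \eqref{eq:L2} completes the proof. \qed

\end{document}
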